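\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\nto}{n\to\infty}
\newcommand{\stp}{\stackrel{P}{\rightarrow}}

\title{A short proof of consistency for the smoothed periodogram of extreme events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikosch and Zhao showed that local averages of the periodogram of rare events converge in mean square to the spectral density of the extremogram. We derive their theorem from one elementary variance inequality for quadratic forms in indicator functions. The proof treats the average as a whole, so the covariances of the periodogram ordinates need not be calculated. It also requires fewer assumptions.
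\end{abstract}

\section{Introduction}

This paper is concerned with estimating a spectral density for extreme events. Given a strictly stationary $\bbr^d$-valued sequence $(X_t)$ and a Borel set $A$ bounded away from zero, Davis and Mikosch \cite{DM} defined the \emph{extremogram}
\[
\rho_A(h)=\rho_A(-h)=\lim_{x\to\infty}P(x^{-1}X_h\in A\mid x^{-1}X_0\in A),\qquad h\ge0,
\]
and its \emph{spectral density}
\[
f_A(\la)=\sum_{h\in\bbz}\rho_A(h)\cos(\la h),\qquad \la\in[0,\pi].
\]
They estimated $f_A$ by a truncated periodogram whose truncation point depends on the unknown mixing rate. Mikosch and Zhao \cite{MZ} removed this drawback. Their main result, Theorem~5.1 in \cite{MZ}, states that weighted averages of the periodogram at neighboring Fourier frequencies are consistent in mean square, however slowly the number of frequencies grows.

The proof in \cite{MZ} identifies the limiting variances and covariances of the individual periodogram ordinates. Each ordinate is split into the truncated periodogram of \cite{DM} and a remainder. The resulting fourth moments are distributed over many index sets, according to the order and the spacing of four time points, and the pieces are evaluated by means of an appendix of trigonometric sums.

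We avoid these calculations. The smoothed periodogram is a quadratic form in centered indicator functions, and we use only three facts about its coefficients. They are bounded by one, they converge to $\cos(\la h)$ at each lag $h$, and their mean square is small by Parseval's identity. The first two facts give the limit of the expectation. The first and the third show that the variance vanishes: the former controls the fourth cumulants and the latter the products of covariances. The cumulant method is classical, and Section~\ref{sec:disc} gives the origin of each ingredient.

Section~\ref{sec:prelim} fixes the notation and the conditions. Section~\ref{sec:basic} contains two moment bounds, from which the main theorem is deduced in Section~\ref{sec:smooth}. The only outside result used in that proof is the covariance inequality \eqref{eq:IL}. Section~\ref{sec:clt} is a complement which is not needed for the main theorem. There we recover the central limit theorem of \cite{MZ} and show that one of the mixing conditions is superfluous for consistency in probability. Related work is discussed in Section~\ref{sec:disc}.

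\section{Preliminaries}\label{sec:prelim}

\subsection{Regular variation}

Throughout, $(X_t)$ is strictly stationary and regularly varying with index $\alpha>0$. Thus, for a sequence $(a_n)$ with $nP(|X_0|>a_n)\to1$ and every $h\ge0$, the measures $nP(a_n^{-1}(X_0,\ldots,X_h)\in\cdot)$ converge vaguely on $\overline\bbr^{d(h+1)}\setminus\{0\}$ to a non-null Radon measure $\mu_h$. The Borel set $A$ is bounded away from zero and is a $\mu_0$-continuity set, and $A\times\overline\bbr^{d(h-1)}\times A$ is a $\mu_h$-continuity set for $h\ge1$. We assume $\mu_0(A)>0$, as is implicit in \cite{MZ}, where this number is the denominator of $\rho_A(h)$.

For integers $m=m_n\to\infty$ we write, suppressing the dependence on $n$,
\[
I_t=I_{\{a_m^{-1}X_t\in A\}},\qquad p_h=EI_0I_h,\qquad \wt I_t=I_t-p_0,\qquad \gamma(h)=E\wt I_0\wt I_h=p_h-p_0^2 .
\]
Regular variation enters only through the relation
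\begin{equation}\label{eq:rv}
m\,p_h\to\mu_0(A)\rho_A(h),\qquad \nto,\quad h\in\bbz .
\end{equation}
In particular, $mp_0\to\mu_0(A)$.

\subsection{The mixing conditions}

For $h\ge0$, let $\xi_h$ be the supremum of $|P(B\cap C)-P(B)P(C)|$ over $B\in\sigma(X_t,t\le0)$ and $C\in\sigma(X_t,t\ge h)$. Then $(\xi_h)$ is non-increasing and $|\gamma(h)|\le\xi_{|h|}$. If $U,V$ are real random variables, bounded by one in absolute value and measurable with respect to $\sigma(X_t,t\le s)$ and $\sigma(X_t,t\ge s+h)$, respectively, then
\begin{equation}\label{eq:IL}
|\cov(U,V)|\le4\xi_h ;
\end{equation}
see Ibragimov and Linnik \cite{IL}, Theorem~17.2.1. The following conditions are those of \cite{MZ}. They refer to the same integer sequences $m=m_n\to\infty$ and $r=r_n\to\infty$.

\begin{itemize}
\item[(M)] We have $m/n\to0$, $r/m\to0$, $m\sum_{h\ge r}\xi_h\to0$ and, for every $\epsilon>0$,
\begin{equation}\label{eq:ac}
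\lim_{k\to\infty}\limsup_{\nto}\,m\sum_{h=k}^{r}P(|X_0|>\epsilon a_m,\,|X_h|>\epsilon a_m)=0 .
\end{equation}
\item[(M1)] We have $[n/m]\,\xi_r\to0$ and $m=o(n^{1/3})$.
\item[(M2)] We have $m^2n\sum_{h=r+1}^n\xi_h\to0$ and $mr^3/n\to0$.
\end{itemize}

\subsection{The periodogram and its smoothed version}

The \emph{periodogram of extreme events} and the natural estimator of $\mu_0(A)$ are
\[
I_{nA}(\omega)=\frac mn\Bigl|\sum_{t=1}^n\wt I_t\,\ex^{-\ii t\omega}\Bigr|^2,\quad\omega\in\bbr,
\qquad\mbox{and}\qquad
\wh P_m(A)=\frac mn\sum_{t=1}^nI_t .
\]
For a given frequency $\la$, let $\la_0$ be the smallest multiple of $2\pi/n$ with $\la_0\ge\la$, and put $\la_j=\la_0+2\pi j/n$. Consider integers $s_n\to\infty$ with $s_n/n\to0$ and weights such that
\begin{equation}\label{eq:w}
w_n(j)\ge0,\qquad\sum_{|j|\le s_n}w_n(j)=1,\qquad W_n:=\sum_{|j|\le s_n}w_n^2(j)\to0 .
\end{equation}
The \emph{smoothed periodogram} is
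\[
\wt f_{nA}(\la)=\sum_{|j|\le s_n}w_n(j)\,I_{nA}(\la_j).
\]

\section{Basic properties of the indicator functions}\label{sec:basic}

\subsection{The covariances converge in $\ell^1$}

\begin{lemma}\label{lem:l1}
Under {\rm(M)}, the extremogram is summable and
\[
\sum_{h\in\bbz}|m\gamma(h)-\mu_0(A)\rho_A(h)|\to0,\qquad\nto .
\]
\end{lemma}

\begin{proof}
Each summand tends to zero by \eqref{eq:rv}. Choose $\epsilon>0$ with $A\subset\{x:|x|>\epsilon\}$. Then, for $k\ge1$,
\[
\sum_{h\ge k}m|\gamma(h)|\le m\sum_{h=k}^rP(|X_0|>\epsilon a_m,\,|X_h|>\epsilon a_m)+\frac rm(mp_0)^2+m\sum_{h>r}\xi_h .
\]
By (M), the right-hand side vanishes as first $\nto$ and then $k\to\infty$. Fatou's lemma gives the same conclusion for $\sum_{h\ge k}\rho_A(h)$. Both sequences are even in $h$, and the claim follows.
\end{proof}

In particular, $G_n=m\sum_{h\in\bbz}|\gamma(h)|$ is bounded. Moreover, if the numbers $b_n(h)$ are uniformly bounded and $b_n(h)\to b(h)$ for each $h$, then the lemma and dominated convergence yield
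\begin{equation}\label{eq:dom}
\sum_{h\in\bbz}b_n(h)\,m\gamma(h)\to\mu_0(A)\sum_{h\in\bbz}b(h)\rho_A(h).
\end{equation}

\subsection{A variance inequality for quadratic forms}

The next bound holds for every $n$ and uses only stationarity. Write
\[
D_n=\frac{m^2}{n}\sum_{h=0}^{n-1}(h+1)^2\min(p_0,\xi_h).
\]

\begin{proposition}\label{prop:var}
For any numbers $K_{st}\in[-1,1]$,
\[
\var\Bigl(\frac mn\sum_{s,t=1}^nK_{st}\wt I_s\wt I_t\Bigr)\le\frac{2G_n^2}{n^2}\sum_{s,t=1}^nK_{st}^2+504\,D_n .
\]
\end{proposition}

\begin{proof}
The fourth cumulant
\[
\kappa(s,t,u,v)=E\wt I_s\wt I_t\wt I_u\wt I_v-\gamma(s-t)\gamma(u-v)-\gamma(s-u)\gamma(t-v)-\gamma(s-v)\gamma(t-u)
\]
is symmetric in its arguments. Arrange $s,t,u,v$ in non-decreasing order and let $h$ be the largest of the three gaps between neighbors. We claim that
\begin{equation}\label{eq:kappa}
|\kappa(s,t,u,v)|\le7\min(p_0,\xi_h).
\end{equation}
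Since $|\wt I_t|\le1$, $E|\wt I_t|\le2p_0$ and $|\gamma|\le p_0$, we have $|\kappa|\le5p_0$. Next, let $U$ and $V$ be the products of the variables to the left and to the right of a largest gap, and write the fourth moment as $\cov(U,V)+EU\,EV$. If one side holds a single variable, then $EU\,EV=0$. Otherwise $EU\,EV$ cancels one of the three products in $\kappa$. In either case, each remaining product has a factor $\gamma$ whose two time points lie on opposite sides of the gap, so it is at most $\xi_h$ in absolute value. Now \eqref{eq:IL} gives $|\kappa|\le4\xi_h+3\xi_h$, which proves \eqref{eq:kappa}.

A quadruple in $\{1,\ldots,n\}^4$ is determined by its smallest entry, its three gaps and a permutation. Hence at most $24n[(h+1)^3-h^3]\le72n(h+1)^2$ quadruples have largest gap $h$, and
\begin{equation}\label{eq:sumkappa}
\frac{m^2}{n^2}\sum_{s,t,u,v=1}^n|\kappa(s,t,u,v)|\le504\,D_n .
\end{equation}
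Finally, by the definition of $\kappa$, the variance in question equals
\[
\frac{m^2}{n^2}\sum_{s,t,u,v=1}^nK_{st}K_{uv}\bigl[\gamma(s-u)\gamma(t-v)+\gamma(s-v)\gamma(t-u)+\kappa(s,t,u,v)\bigr].
\]
For the two products of covariances, use $|K_{st}K_{uv}|\le(K_{st}^2+K_{uv}^2)/2$ and sum first over the two indices which do not occur in the square. Each product then contributes at most $n^{-2}G_n^2\sum_{s,t}K_{st}^2$. For the cumulant, use $|K_{st}K_{uv}|\le1$ and \eqref{eq:sumkappa}.
\end{proof}

\section{Smoothing the periodogram}\label{sec:smooth}

The following result contains Theorem~5.1 of \cite{MZ}, which assumes in addition (M1), summability of $\rho_A$ and $\la\in(0,\pi)$.

\begin{theorem}\label{thm:main}
Let $(X_t)$ and $A$ be as in Section~\ref{sec:prelim}. Assume {\rm(M)}, \eqref{eq:w} and either {\rm(M2)} or, more generally, $D_n\to0$. Then for every $\la\in[0,\pi]$, as $\nto$,
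\[
\wt f_{nA}(\la)\stackrel{L^2}{\rightarrow}\mu_0(A)f_A(\la)
\qquad\mbox{and}\qquad
\frac{\wt f_{nA}(\la)}{\wh P_m(A)}\stp f_A(\la).
\]
\end{theorem}

\begin{proof}
Expanding the squared modulus in $I_{nA}$, we obtain
\[
\wt f_{nA}(\la)=\frac mn\sum_{s,t=1}^nK_n(s-t)\wt I_s\wt I_t,
\qquad K_n(h)=\sum_{|j|\le s_n}w_n(j)\cos(\la_jh).
\]

\emph{The expectation.} We have $|K_n|\le1$. Since $|\la_j-\la|\le2\pi(s_n+1)/n\to0$, we also have $K_n(h)\to\cos(\la h)$ for each $h$. Therefore \eqref{eq:dom} gives
\begin{equation}\label{eq:mean}
E\wt f_{nA}(\la)=\sum_{|h|<n}\Bigl(1-\frac{|h|}n\Bigr)K_n(h)\,m\gamma(h)\to\mu_0(A)f_A(\la).
\end{equation}

\emph{The variance.} Once $2s_n<n$, the $\la_j$ are distinct multiples of $2\pi/n$ modulo $2\pi$. By Parseval's identity, for every $s$,
\[
\sum_{t=1}^nK_n^2(s-t)\le\sum_{t=1}^n\Bigl|\sum_{|j|\le s_n}w_n(j)\,\ex^{\ii\la_j(s-t)}\Bigr|^2=nW_n .
\]
Thus Proposition~\ref{prop:var} yields
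\begin{equation}\label{eq:main}
\var\bigl(\wt f_{nA}(\la)\bigr)\le2G_n^2W_n+504\,D_n .
\end{equation}
The first term tends to zero because $G_n$ is bounded. Under (M2) so does the second, as we see by cutting the sum in $D_n$ at $h=r$:
\[
D_n\le(mp_0)\,\frac{m(r+1)^3}{n}+m^2n\sum_{h=r+1}^n\xi_h\to0 .
\]
Together with \eqref{eq:mean}, this proves the convergence in $L^2$.

\emph{The ratio.} We have $E\wh P_m(A)=mp_0\to\mu_0(A)>0$ and $\var(\wh P_m(A))\le G_nm/n\to0$. Hence $\wh P_m(A)\stp\mu_0(A)$, and the second assertion follows from the first.
\end{proof}

\begin{remark}
The sum in $D_n$ may be cut at any point. If $(\xi_h)$ decays geometrically, a cut at a large multiple of $\log m$ gives $D_n=O(m(\log m)^3/n)$. If $\xi_h=O(h^{-\beta})$ for some $\beta>3$, a cut at $m^{1/\beta}$ gives $D_n=O(m^{1+3/\beta}/n)$. Subject to (M), the theorem therefore allows much higher thresholds $a_m$ than the restriction $m=o(n^{1/3})$ in (M1).
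\end{remark}

\begin{remark}
Both terms in \eqref{eq:main} are needed. For an i.i.d.\ sequence, $\la\in(0,\pi)$ and large $n$, the last display in the proof of Proposition~\ref{prop:var} reduces to
\[
\var\bigl(\wt f_{nA}(\la)\bigr)=(m\gamma(0))^2W_n+\frac{m^2}n\kappa(0,0,0,0)\sim\mu_0^2(A)\,W_n+\mu_0(A)\frac mn ,
\]
while $D_n\sim\mu_0(A)m/n$.
\end{remark}

\section{Central limit theorem}\label{sec:clt}

Lemma~\ref{lem:l1} also shortens the proof of the other theorem in \cite{MZ}, Theorem~4.4. We keep the blocks used there, but \eqref{eq:dom} replaces the separate covariance calculations. Put
\[
\bigl(\alpha_n(\omega),\beta_n(\omega)\bigr)=\Bigl(\frac{2m}n\Bigr)^{1/2}\sum_{t=1}^n\wt I_t\,\bigl(\cos(\omega t),\sin(\omega t)\bigr),
\]
so that $I_{nA}=(\alpha_n^2+\beta_n^2)/2$.

\begin{theorem}\label{thm:clt}
Assume {\rm(M)} and {\rm(M1)}. Let $\omega_1,\ldots,\omega_N$ be either distinct fixed frequencies $\omega_i=\theta_i\in(0,\pi)$, or distinct Fourier frequencies $\omega_i=\omega_i(n)\to\theta_i\in(0,\pi)$, whose limits may coincide. Then $(\alpha_n(\omega_i),\beta_n(\omega_i))_{i\le N}$ converges in distribution to a centered Gaussian vector with independent components, the $i$th pair having variances $\mu_0(A)f_A(\theta_i)$. Consequently,
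\[
\bigl(I_{nA}(\omega_i)\bigr)_{i\le N}\stackrel d\to\bigl(\mu_0(A)f_A(\theta_i)E_i\bigr)_{i\le N}
\]
for independent standard exponential random variables $E_i$.
\end{theorem}

\begin{proof}
Fix real numbers $u_i,v_i$ and write
\[
S=\sum_{i=1}^N\bigl[u_i\alpha_n(\omega_i)+v_i\beta_n(\omega_i)\bigr]=\Bigl(\frac mn\Bigr)^{1/2}\sum_{t=1}^nc_t\wt I_t,
\qquad c_t=\sqrt2\sum_{i=1}^N\bigl[u_i\cos(\omega_it)+v_i\sin(\omega_it)\bigr].
\]
The $c_t$ are bounded by a constant $c$. It suffices to show $E\ex^{\ii S}\to\ex^{-\sigma^2/2}$, where $\sigma^2=\mu_0(A)\sum_i(u_i^2+v_i^2)f_A(\theta_i)$.

Let $\omega=\omega_i+\omega_j$, or $\omega=\omega_i-\omega_j$ with $i\ne j$. The geometric sum $\sum_{t=1}^n\ex^{\ii t\omega}$ is bounded for fixed frequencies and zero for Fourier frequencies. Hence, for each $h$,
\begin{equation}\label{eq:cc}
\frac1n\sum_{t=1}^nc_tc_{t+h}\to b(h):=\sum_{i=1}^N(u_i^2+v_i^2)\cos(\theta_ih).
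\end{equation}
For $l=1,\ldots,L=\lceil n/m\rceil$, let $S_l$ be the part of $S$ indexed by the block $\{t\le n:(l-1)m+r<t\le lm\}$. At most $rL=o(n)$ indices lie in no block, so $\var(S-\sum_lS_l)\le c^2G_nrL/n\to0$. Splitting off one block at a time and applying \eqref{eq:IL} to real and imaginary parts, we get from (M1)
\[
\Bigl|E\ex^{\ii\sum_lS_l}-\prod_{l=1}^LE\ex^{\ii S_l}\Bigr|\le16L\xi_r\to0 .
\]
Next, $\sum_l\var(S_l)=\sum_hb_n(h)\,m\gamma(h)$, where $b_n(h)$ is the left-hand side of \eqref{eq:cc} restricted to those $t$ for which $t$ and $t+h$ lie in the same block. This restriction removes at most $(r+|h|)L$ terms. Thus $|b_n(h)|\le c^2$ and $b_n(h)\to b(h)$, and \eqref{eq:dom} gives $\sum_l\var(S_l)\to\sigma^2$. Finally, $|S_l|\le c(m^3/n)^{1/2}\to0$ by (M1). Lindeberg's theorem, applied to independent copies of the $S_l$, shows that $\prod_lE\ex^{\ii S_l}\to\ex^{-\sigma^2/2}$.
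\end{proof}

If convergence in $L^1$ is enough, then (M1) can take the place of (M2).

\begin{corollary}\label{cor:L1}
Assume {\rm(M)}, {\rm(M1)} and \eqref{eq:w}. Then, for $\la\in(0,\pi)$, we have $\wt f_{nA}(\la)\to\mu_0(A)f_A(\la)$ in $L^1$ and $\wt f_{nA}(\la)/\wh P_m(A)\stp f_A(\la)$.
\end{corollary}

\begin{proof}
Fix $T>0$ and put $\varphi=\mu_0(A)f_A(\la)$, $\varphi_T=E\min(\varphi E_1,T)$ and $J_j=\min(I_{nA}(\la_j),T)$. Theorem~\ref{thm:clt} applies along any choice of indices $j_n\ne k_n$ in $[-s_n,s_n]$. Therefore
\[
\max_j|EJ_j-\varphi_T|\to0\qquad\mbox{and}\qquad\max_{j\ne k}|\cov(J_j,J_k)|\to0 .
\]
It follows that $F_n=\sum_jw_n(j)J_j$ has variance at most $T^2W_n+o(1)$ and tends to $\varphi_T$ in $L^2$. Since $F_n\le\wt f_{nA}(\la)$ and \eqref{eq:mean} holds under (M),
\[
E|\wt f_{nA}(\la)-\varphi|\le E\bigl(\wt f_{nA}(\la)-F_n\bigr)+E|F_n-\varphi_T|+\varphi-\varphi_T\to2(\varphi-\varphi_T).
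\]
Now let $T\to\infty$. The ratio is handled as in Theorem~\ref{thm:main}.
\end{proof}

\section{A discussion of related results}\label{sec:disc}

Theorem~\ref{thm:main} under the additional assumptions listed before it, and Theorem~\ref{thm:clt}, are due to Mikosch and Zhao \cite{MZ}. We are not aware of another published proof of their consistency theorem. The division of the lags into three ranges in Lemma~\ref{lem:l1} goes back to Davis and Mikosch \cite{DM} and is also used in \cite{MZ}.

Writing the variance of a spectral estimator in terms of covariances and fourth cumulants is standard; see Hannan \cite{Ha} and Brillinger \cite{Br}. So is the estimation of a cumulant at the largest gap. See Andrews \cite{An}, Lemma~1, and, for indicator functions, Kley \emph{et al.}\ \cite{KVDH} and Birr \emph{et al.}\ \cite{BVKDH}. Mikosch and Zhao \cite{MZ2} use related gap bounds for the fourth moments of $(\wt I_t)$ in their study of the integrated periodogram. The minimum of a probability and a mixing coefficient, as in \eqref{eq:kappa}, is familiar from the covariance inequality of Rio \cite{Rio}.

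The classical consistency theorems do not apply as they stand, because they require a bounded sum of absolute fourth cumulants. For the normalized variables $\sqrt m\,\wt I_t$, the cumulant at lags zero is already of order $m$. The same obstacle affects the inequalities of Yaskov \cite{Ya} for quadratic forms, whose proof also uses the step $|K_{st}K_{uv}|\le(K_{st}^2+K_{uv}^2)/2$. They bound the whole variance by a multiple of the sum of the squared coefficients. Here the result is of order at least $mW_n$, which need not vanish. Proposition~\ref{prop:var} estimates the cumulant term through the largest coefficient instead. The cumulant sum then only has to be $o(n)$, and this is what the two halves of (M2) provide.

Zhang and Xu \cite{ZX} developed limit theory for tail spectral density estimators under tail adversarial stability, a dependence condition of a different kind. The extremal periodogram of a random field is studied by Damek \emph{et al.}\ \cite{DMZZ}.

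\begin{thebibliography}{99}
\bibitem{An} Andrews, D.W.K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. \emph{Econometrica} \textbf{59} 817--858.
\bibitem{BVKDH} Birr, S., Volgushev, S., Kley, T., Dette, H. and Hallin, M. (2014). Quantile spectral analysis for locally stationary time series. arXiv:1404.4605.
\bibitem{Br} Brillinger, D.R. (1981). \emph{Time Series: Data Analysis and Theory}, expanded ed. San Francisco: Holden-Day.
\bibitem{DMZZ} Damek, E., Mikosch, T., Zhao, Y. and Zienkiewicz, J. (2022). Whittle estimation based on the extremal spectral density of a heavy-tailed random field. arXiv:2211.03260.
\bibitem{DM} Davis, R.A. and Mikosch, T. (2009). The extremogram: A correlogram for extreme events. \emph{Bernoulli} \textbf{15} 977--1009.
\bibitem{Ha} Hannan, E.J. (1970). \emph{Multiple Time Series}. New York: Wiley.
\bibitem{IL} Ibragimov, I.A. and Linnik, Yu.V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Groningen: Wolters-Noordhoff.
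\bibitem{KVDH} Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile spectral processes: Asymptotic analysis and inference. \emph{Bernoulli} \textbf{22} 1770--1807.
\bibitem{MZ} Mikosch, T. and Zhao, Y. (2014). A Fourier analysis of extreme events. \emph{Bernoulli} \textbf{20} 803--845.
\bibitem{MZ2} Mikosch, T. and Zhao, Y. (2015). The integrated periodogram of a dependent extremal event sequence. \emph{Stochastic Process. Appl.} \textbf{125} 3126--3169.
\bibitem{Rio} Rio, E. (1993). Covariance inequalities for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{29} 587--597.
\bibitem{Ya} Yaskov, P. (2015). Variance inequalities for quadratic forms with applications. arXiv:1511.02723.
\bibitem{ZX} Zhang, T. and Xu, B. (2024). Tail spectral density estimation and its uncertainty quantification: Another look at tail dependent time series analysis. \emph{J. Amer. Statist. Assoc.} \textbf{119} 1424--1433.
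\end{thebibliography}

\end{document}
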